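# A sharp threshold for the stochastic homogenization of nonlinear viscoelastic models with dry friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hudson, Legoll and Lelièvre homogenized a random viscoelastic model with dry friction and quadratic stored energy, and conjectured that their result extends to strictly convex energies. We show that it does not, and we determine how fast the tangent modulus may grow. If $|D^2W(\xi)|\lesssim\Theta(|\xi|)$ and $\int^\infty \mathrm dX/(X\Theta(X))=\infty$, then every stationary ergodic medium with linearly bounded stress homogenizes, whether or not $W$ is convex. If the integral is finite, we construct a three-dimensional medium with smooth, uniformly convex energy of quadratic growth whose solutions have no limit under a smooth loading. For rate-independent hysteresis, homogenization fails even when the energy is uniformly convex and all its derivatives of order at least two are bounded.

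## 1 Introduction

The stress in a hysteretic solid is commonly split into an elastic part, derived from a stored energy $W$, and a frictional part, derived from a convex dissipation potential $\psi$. If the material is random on a small scale $\varepsilon$ and inertia is neglected, the displacement satisfies

$$
\operatorname{div}\sigma=0,\qquad \sigma\in\partial\psi(\tau_{x/\varepsilon}\omega,\nabla\dot y)+DW(\tau_{x/\varepsilon}\omega,\nabla y).\tag{1.1}
$$

Hudson, Legoll and Lelièvre [9] proposed (1.1) as a model of filled rubber. They proved that it homogenizes in every stationary ergodic medium when $W$ is quadratic and $\psi$ is strongly convex. Since rubber is not linearly elastic, one would like to remove the first restriction. In [9, Section 2.3.6] they conjecture that their results persist for strictly convex $C^2$ energies with $p$-growth, $p\ge2$, and they raise the question of polyconvex energies.

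The same restriction runs through the homogenization theory of plasticity and viscoplasticity, both periodic [14, 17] and random [6, 8, 15]. A quadratic energy makes the evolution a contraction, uniformly in $\varepsilon$. So does a quadratic dissipation combined with a convex energy, which is the situation for gradient flows [7]. When neither potential is quadratic, both arguments are lost.

We prove that this is a real obstruction. Theorem 1 establishes homogenization, for vector-valued displacements and without convexity, under an Osgood condition on the growth of $D^2W$. Our main result, Theorem 2, shows that whenever this condition is violated, some uniformly convex medium does not homogenize, although (1.1) has a unique solution for each $\varepsilon$. This disproves the conjecture of [9]. Theorem 3 shows that in the rate-independent regime, which is the one motivating [9], not even bounded derivatives suffice.

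Failure of homogenization in an ergodic medium was discovered by Ziliotto [19] for nonconvex Hamilton–Jacobi equations; see also [3]. We borrow from him the use of rare, very large structures which alternate from one scale to the next. We know of no earlier example with uniformly convex potentials.

Several other ingredients are classical. Strain is concentrated by radially anisotropic shells, as in the example of Meyers [12]. Exact solutions come from the sphere assemblages of Hashin [5] and Schulgasser [16]. Our amplifier is a mechanical analogue of Bennet's electrical doubler, and the passage of a disturbance through infinitely many stages in finite time recalls the scenario of Lorenz [10]. The positive result adapts Yudovich's uniqueness argument [18].

Section 2 describes the model and states the results. Theorem 1 is proved in Section 3. Section 4 constructs exactly solvable periodic media, Section 5 analyses their evolution, and Section 6 completes the proofs of Theorems 2 and 3.

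## 2 Constitutive assumptions and main results

### 2.1 A simple illustrative example

This subsection is heuristic and is not used in the proofs. Consider two strains $w_2,w_3\ge0$ which friction prevents from decreasing, joined by a stiff spring of energy $\frac\kappa2(a_2w_2-a_3w_3)^2$. If $(a_2,a_3)=(1,8)$, the spring drives $w_2$ towards $8w_3$. If $(a_2,a_3)=(8,1)$, it drives $w_3$ towards $8w_2$. If the coefficients depend on a third strain which is cycled, the state $w=0$ persists, while every positive disturbance grows geometrically. This dependence turns out to be compatible with uniform convexity.

A composite of bounded contrast can produce a strain $X\gg1$ on a volume fraction $X^{-C}$. An amplifier placed there needs about $\log X$ cycles to detect a signal which is polynomially small in $X$. With unit viscosity and stiffness $\Theta(X)$, each cycle lasts $1/\Theta(X)$. A chain of amplifiers with $X_{k+1}=X_k^{C}$, each set off by the next, therefore runs in time $\sum_k\log X_k/\Theta(X_k)$. This sum is finite exactly when the Osgood condition fails.

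### 2.2 General model

**Randomness.** Let $(\tau_x)_{x\in\mathbb R^d}$ be a jointly measurable, measure-preserving, ergodic action on a probability space $(\Omega,\mathbb P)$ with $L^2(\Omega)$ separable. A *medium* consists of such an action and two functions $W,\psi$ on $\Omega\times\mathbb R^{m\times d}$, measurable in $\omega$.

**Constitutive laws.** Let $\Theta:[0,\infty)\to[1,\infty)$ be nondecreasing. We consider the following hypotheses, with $K$ independent of $\omega$ and $\xi$.

- **(W1)** $W(\omega,\cdot)$ is $C^2$ and $|DW(\omega,\xi)|\le K(1+|\xi|)$.
- **(W2)** $|D^2W(\omega,\xi)|\le K\Theta(|\xi|)$.
- **(ψ1)** $0=\psi(\omega,0)\le\psi(\omega,\xi)\le K(1+|\xi|^2)$.
- **(ψ2)** $\psi(\omega,\xi)-K^{-1}|\xi|^2$ is convex in $\xi$.

The hypotheses on $\psi$ are those of [9]. Our counterexamples also satisfy

- **(W3)** $W(\omega,\cdot)$ is $C^\infty$, $D^2W\ge\frac12I$, and $\frac14|\xi|^2\le W(\omega,\xi)\le|\xi|^2$.

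**Evolution problem.** Either $\mathcal D$ is a bounded Lipschitz domain and $\Gamma_{\rm D}=\partial\mathcal D$, or $\mathcal D$ is a cube and $\Gamma_{\rm D}$ is a nonempty union of faces. Let $H^1_{\Gamma_{\rm D}}$ be the space of functions in $H^1(\mathcal D;\mathbb R^m)$ which vanish on $\Gamma_{\rm D}$. A field $\sigma$ is *equilibrated* if $\int_{\mathcal D}\sigma\cdot\nabla v=0$ for all $v\in H^1_{\Gamma_{\rm D}}$.

Given a loading $\bar y$, a *solution* of (1.1) is a function $y\in H^1(0,T;H^1(\mathcal D))$ with $y(0)=\bar y(0)$ and $y-\bar y\in H^1_{\Gamma_{\rm D}}$, for which the inclusion holds almost everywhere with an equilibrated $\sigma\in L^2$.

**Homogenized problem.** Set $\mathcal H=L^2(\Omega\times\mathcal D;\mathbb R^{m\times d})$. The unfolding operator $\mathcal T_\varepsilon f(\omega,x)=f(\tau_{-x/\varepsilon}\omega,x)$ of [7, 15] is unitary on $\mathcal H$. Define

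$$
\mathcal V_\varepsilon=\mathcal T_\varepsilon\nabla L^2(\Omega;H^1_{\Gamma_{\rm D}})\quad(\varepsilon>0),\qquad \mathcal V_0=\nabla H^1_{\Gamma_{\rm D}}\oplus L^2(\mathcal D;L^2_{\rm pot}(\Omega)).
$$

Here $L^2_{\rm pot}(\Omega)$ is the closure of the stochastic gradients, and its elements have mean zero. For $\varepsilon\ge0$, we seek $e\in H^1(0,T;\mathcal H)$ with

$$
e(0)=\nabla\bar y(0),\qquad e-\nabla\bar y\in\mathcal V_\varepsilon,\qquad \sigma\in\partial\psi(\omega,\dot e)+DW(\omega,e),\qquad \sigma\in\mathcal V_\varepsilon^\perp.\tag{2.1}
$$

For $\varepsilon>0$ this is (1.1) with $e=\mathcal T_\varepsilon\nabla y^\varepsilon$. For $\varepsilon=0$ it is the homogenized system of [9], whose macroscopic displacement $y^\star$ is given by $\nabla y^\star=\mathbb Ee$.

### 2.3 Main results

**Theorem 1.** *Assume (W1), (W2), (ψ1), (ψ2) and*

$$
\int_1^\infty\frac{\mathrm dX}{X\,\Theta(X)}=\infty.\tag{2.2}
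$$

*Let $\bar y\in H^1(0,T;W^{1,2+2\alpha}(\mathcal D))$ for some $\alpha>0$. Then (2.1) has a unique solution $e^\varepsilon$ for each $\varepsilon\ge0$, and $e^\varepsilon\to e^0$ strongly in $H^1(0,T;\mathcal H)$. In particular, $\mathbb Ey^\varepsilon\to y^\star$ in $H^1(0,T;H^1(\mathcal D))$.*

In the next two theorems $m=1$, $d=3$, $T=1$ and $\mathcal D=(0,1)^3$. The set $\Gamma_{\rm D}$ consists of the four faces orthogonal to $\mathbf e_1$ or $\mathbf e_3$, and the loading is $\bar y=\ell(t)x_1$. We write $\|\cdot\|_{\mathcal C}$ for the norm of $C([0,1];L^2(\mathcal D))$.

**Theorem 2.** *Suppose that the integral in (2.2) is finite. Then there are a medium satisfying (W1)–(W3), (ψ1) and (ψ2), a function $\ell\in C^\infty([0,1])$, a constant $c>0$ and deterministic sequences $\varepsilon_n,\varepsilon_n'\to0$ with the following properties. Problem (1.1) has a unique solution for every $\varepsilon$ and $\omega$, and almost surely*

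$$
\lim_{n\to\infty}\|y^{\varepsilon_n}-\bar y\|_{\mathcal C}=0,\qquad \liminf_{n\to\infty}\|y^{\varepsilon_n'}-\bar y\|_{\mathcal C}\ge c.\tag{2.3}
$$

*Both relations also hold with $\mathbb Ey^\varepsilon$ in place of $y^\varepsilon$. Thus $y^\varepsilon$ converges neither in law nor two-scale in the mean.*

For example, $\Theta(X)=\log(3+X)$ always gives homogenization, whereas $\Theta(X)=\log^{1+\eta}(3+X)$ does not, for any $\eta>0$.

**Theorem 3.** *There are a medium $(W,R)$, a function $\ell\in C^\infty([0,1])$, a constant $c>0$ and deterministic sequences $\varepsilon_n,\varepsilon'_n\to0$ such that:*

1. *$W$ satisfies (W1) and (W3), and each derivative $D^jW$, $j\ge2$, is bounded uniformly in $(\omega,\xi)$;*
2. *$R(\omega,\cdot)$ is convex and positively $1$-homogeneous, with $0\le R\le2|\xi|$;*
3. *problem (1.1) with $\psi=R+\frac\delta2|\xi|^2$ has a solution for all $\varepsilon>0$, $\delta\ge0$ and $\omega$;*
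4. *almost surely, (2.3) holds for every choice of solutions with $0\le\delta\le\varepsilon$.*

The case $\delta=0$ is rate-independent. After rescaling time, $\delta>0$ is the loading rate of a solid with unit viscosity. Theorem 1 applies to this solid at each fixed rate, so the failure comes from slow loading.

### 2.4 Discussion of assumptions

Theorem 1 covers polyconvex, frame-indifferent energies such as $(1+|F|^4+k(\omega)|\operatorname{cof}F|^2)^{1/2}$, with $k\ge0$ bounded. It does not cover energies which blow up as $\det F\to0$, or dissipation which is frame-indifferent at finite strain.

Theorem 2 refutes the conjecture of [9] with $p=2$. The growth $\Theta(X)=(1+X)^{p-2}$ violates (2.2) for every $p>2$, but we do not construct an example with $W\gtrsim|\xi|^p$ in all phases.

Our media are limit-periodic, and hence strongly correlated. We do not know whether there are counterexamples with finite range of dependence, or with $m=1$ and $d=2$.

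## 3 Obtaining a homogenized limit

### 3.1 Two known results

We first use the compactness theorems for two-scale convergence in the mean; see [1] and [9, Section 3.6]. They state that, as $\varepsilon\to0$, weak limits of elements of $\mathcal V_\varepsilon$ lie in $\mathcal V_0$, and weak limits of elements of $\mathcal V_\varepsilon^\perp$ lie in $\mathcal V_0^\perp$. The orthogonal projections onto these spaces therefore satisfy $P_\varepsilon f\rightharpoonup P_0f$. Since $\|P_\varepsilon f\|^2=\langle P_\varepsilon f,f\rangle$, it follows that

$$
P_\varepsilon f\to P_0f\quad\text{for all }f\in\mathcal H.\tag{3.1}
$$

We also use Meyers' estimate, in the form given by Caccioppoli's inequality and Gehring's lemma [4, Chapter 6]. Suppose that $v=\bar v$ on $\Gamma_{\rm D}$, that $\sigma$ is equilibrated, and that

$$
\sigma\cdot\nabla v\ge K_0^{-1}|\nabla v|^2-F^2,\qquad|\sigma|\le K_0|\nabla v|+F.
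$$

Then, for $\alpha>0$ small in terms of $K_0$ and the domain,

$$
\|\nabla v\|_{L^{2+2\alpha}}\le C\big(\|F\|_{L^{2+2\alpha}}+\|\nabla\bar v\|_{L^{2+2\alpha}}\big).\tag{3.2}
$$

The free faces of a cube are treated by reflection.

### 3.2 Proof of Theorem 1

*Step 1. Comparison of solutions.* We allow $DW$ in (2.1) to be replaced by any $S$ with $|S(\omega,\xi)|\le K(1+|\xi|)$. Every $\zeta\in\partial\psi(\omega,\xi)$ satisfies $\zeta\cdot\xi\ge|\xi|^2/K$ and $|\zeta|\le C(1+|\xi|)$. Testing with $\dot e-\nabla\dot{\bar y}$ gives $\|\dot e\|\le C(1+\|e\|+\|\nabla\dot{\bar y}\|)$. Hence $\dot e$ and $\sigma$ are bounded in $L^2(0,T;\mathcal H)$, uniformly in $\varepsilon$ and $S$.

For solutions $e,e'$ corresponding to $(\varepsilon,S)$ and $(\varepsilon',S')$, strong monotonicity gives

$$
\|\dot e-\dot e'\|\le C\|S(e)-S'(e')\|+C|\langle\sigma-\sigma',\dot e-\dot e'\rangle|^{1/2}.\tag{3.3}
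$$

The bracket vanishes if $\varepsilon=\varepsilon'$. If $\varepsilon'=0$, it equals

$$
-\langle\sigma,(I-P_\varepsilon)(\dot e'-\nabla\dot{\bar y})\rangle-\langle P_\varepsilon\sigma',\dot e-\nabla\dot{\bar y}\rangle.
$$

By (3.1), this tends to zero in $L^1(0,T)$ as $\varepsilon\to0$ with $e'$ fixed.

*Step 2. Truncation.* Let $S_M$ be the composition of $DW$ with the projection onto the ball of radius $M$. It is bounded and Lipschitz. Given $e$, the velocity $\dot e$ minimizes a strongly convex functional and depends on $e$ in a Lipschitz manner. The Cauchy–Lipschitz theorem thus gives a unique solution $e^{\varepsilon,M}$ for each $\varepsilon\ge0$, as in [9, Section 4]. By (3.3) and Grönwall's inequality, $e^{\varepsilon,M}\to e^{0,M}$ in $C([0,T];\mathcal H)$.

Decrease $\alpha$ if necessary. For $\varepsilon>0$, apply (3.2) to the velocity with $F=C(1+|S_M(\nabla y)|)$, and use Grönwall's inequality again. We obtain

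$$
\sup_t\|e^{\varepsilon,M}(t)\|_{L^{2+2\alpha}(\Omega\times\mathcal D)}\le C,\tag{3.4}
$$

uniformly in $\varepsilon$ and $M$. Fatou's lemma extends this bound to $\varepsilon=0$.

*Step 3. An Osgood modulus.* For $M\ge1$, we have

$$
|DW(\xi)-DW(\xi')|\le C\Theta(2M)|\xi-\xi'|+C|\xi'|\mathbf 1_{\{|\xi'|>M\}}.
$$

This follows from (W2) if $|\xi|\le2M$ and $|\xi'|\le M$, and from (W1) otherwise. Consequently, if $e\in\mathcal H$ and $e'$ satisfies the bound (3.4), then

$$
\|DW(e)-DW(e')\|\le C\varpi(\|e-e'\|),\qquad \varpi(z):=\inf_{M\ge1}\big(\Theta(2M)z+M^{-\alpha}\big).\tag{3.5}
$$

The function $\varpi$ is concave and nondecreasing, and $\varpi(z)\le2z\Theta(2z^{-1/\alpha})$ for $z\le1$. Hence (2.2) implies $\int_0^1\mathrm dz/\varpi(z)=\infty$. By Osgood's lemma, an inequality $z(t)\le\eta+C\int_0^t\varpi(z)$ forces $\sup z\to0$ as $\eta\to0$.

*Step 4. Conclusion.* By (3.4), $\|S_M(e^{\varepsilon,M})-DW(e^{\varepsilon,M})\|\le CM^{-\alpha}$. Together with (3.3) and (3.5), this shows that $e^{\varepsilon,M}$ is Cauchy in $H^1(0,T;\mathcal H)$ as $M\to\infty$. Its limit $e^\varepsilon$ satisfies (3.4), and it solves (2.1) because the graph of $\partial\psi$ is strongly–weakly closed.

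Estimate (3.5) requires (3.4) for only one of the two fields, so the same argument gives uniqueness. Applied to $e^\varepsilon$ and $e^0$, it gives convergence in $C([0,T];\mathcal H)$. The velocities then converge by (3.3). ∎

## 4 Exactly solvable media

We prove Theorems 2 and 3 together. Set $\nu=1$ for Theorem 2 and $\nu=0$ for Theorem 3, and write

$$
\mathcal L=\nu\partial_t+1.
$$

We always invert $\mathcal L$ with zero initial data, so that $\sup_{[0,t]}|\mathcal L^{-1}f|\le\sup_{[0,t]}|f|$.

### 4.1 The amplifier energy

Fix smooth functions $a_2,a_3:\mathbb R\to[0,8]$, supported in $(1,4)$, with

$$
(a_2,a_3)=(1,8)\ \text{ on }[\tfrac74,\tfrac94],\qquad(a_2,a_3)=(8,1)\ \text{ on }[\tfrac{11}4,\tfrac{13}4].
$$

Let $g$ be smooth, even and convex, with $g(z)=z^2/2$ for $|z|\le32$ and with $g''$ compactly supported. Let $\chi:\mathbb R^2\to[0,1]$ be smooth, supported in the unit disc, and equal to $1$ on the disc of radius $1/2$. For $\kappa,E\ge1$, define

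$$
V_{\kappa,E}(\xi)=\kappa\,\chi\Big(\frac{\xi_2}E,\frac{\xi_3}E\Big)\,g(z(\xi)),\qquad z(\xi)=a_2(\xi_1/E)\,\xi_2-a_3(\xi_1/E)\,\xi_3.
$$

On the support of the cut-off we have $|Dz|+|g'|\le C$, $|D^2z|\le C/E$, $0\le g(z)\le CE$ and $0\le g''\le C$. In $D^2V_{\kappa,E}$, every term other than $\kappa\chi g''Dz\otimes Dz$ is therefore $O(\kappa/E)$. Thus, for an absolute constant $C_0\ge32$,

$$
|DV_{\kappa,E}|+|D^2V_{\kappa,E}|\le C_0\kappa,\qquad D^2V_{\kappa,E}\ge-\frac{C_0\kappa}{E}\,I.\tag{4.1}
$$

Moreover, $V_{\kappa,E}$ is supported in $\{E\le\xi_1\le4E\}$, and its gradient vanishes on the $\xi_1$-axis.

### 4.2 Parameters and loading

For $k\ge k_0$, put

$$
X_k=2^{12^k},\quad\rho_k=X_k^{-4},\quad\Lambda_k=\rho_k^{-1/2}=X_k^2,\quad\theta_k=X_{k+2}^{-1},\quad\beta_k=\theta_{k+1}^2,\quad N_k=3\cdot12^{k+3}.
$$

Then $\theta_{k+1}=\theta_k^{12}$ and $2^{N_k}\theta_{k+1}^3=1$. The remaining parameters depend on $\nu$:

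$$
\begin{aligned}
\nu=1:&\quad \kappa_k=5\min\{\Theta(X_k),2^kN_k\},&&E_k=X_k,&&h_k=5/\kappa_k;\\
\nu=0:&\quad \kappa_k=5,&&E_k=40C_0,&&h_k=2^{-k}/N_k.
\end{aligned}
$$

Finally, set

$$
\lambda_k=E_k/\Lambda_k,\qquad r_k=(256\kappa_k)^{-1},\qquad V_k=V_{\kappa_k,E_k}.
$$

The integer $k_0$ is fixed, and is large enough for the elementary inequalities between these parameters used below to hold for all $k\ge k_0$. In particular $8C_0\kappa_k\le E_k\le X_k$, so that

$$
|DV_k|\le E_k/8,\qquad D^2V_k\ge-\tfrac18I,\qquad r_k\ge X_k^{-1}.\tag{4.2}
$$

Since

$$
\int_{X_{k-1}}^{X_k}\frac{\mathrm dX}{X\Theta(X)}\ge\frac{11\cdot12^{k-1}\log2}{\Theta(X_k)},
$$

the series $\sum_kN_kh_k$ converges when $\nu=1$. This is our only use of the failure of (2.2). It clearly converges when $\nu=0$ as well. We may thus define

$$
t_k=\sum_{j\ge k}(2N_j+5)h_j,\qquad\text{with }t_{k_0}\le\tfrac12.
$$

We call $[t_{k+1},t_k]$ *stage $k$*. Stages with larger index occur earlier.

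During stage $k$, the loading $\ell$ starts at $5\lambda_{k+1}$, rests $N_k+2$ times at the successive values $3\lambda_k,2\lambda_k,3\lambda_k,\dots$, and ends at $5\lambda_k$. Each rest and each transition lasts $h_k$. The transitions are rescaled copies of one smooth monotone step which is flat at its endpoints. Put $\ell(0)=0$ and $\ell=5\lambda_{k_0}$ on $[t_{k_0},1]$. Since $\lambda_kh_k^{-j}\to0$ for every $j$, we have $\ell\in C^\infty([0,1])$.

### 4.3 A coated ball

In each phase the constitutive laws have the form

$$
W(\xi)=\tfrac12\xi\cdot A\xi+V(\xi),\qquad \psi(\xi)=\tfrac\nu2\xi\cdot A\xi+R(\xi).\tag{4.3}
$$

A *ball of type $k$* is a translated and dilated copy of the following structure on the unit ball. Write $\hat x=x/|x|$ and $\varsigma_k=(-1)^k$, and let $v_\pm\ge0$ denote positive and negative parts.

- In the *shell* $\rho_k<|x|<1$, take $V=R=0$ and $A=2\hat x\otimes\hat x+\frac34(I-\hat x\otimes\hat x)$.
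- In the *core* $|x|<\rho_k$, take $A=I$ and
$$
V(\xi)=V_k(\xi_1,\xi_2,\varsigma_k\xi_3),\qquad R(\xi)=(\xi_2)_-+(\varsigma_k\xi_3)_-+\beta_k(\varsigma_k\xi_3)_+.
$$

A *mirrored* ball is obtained by replacing $\xi_2$ with $-\xi_2$ in the core. Set

$$
\gamma_k=\tfrac14(1-\rho_k^2),\qquad\gamma_k'=\gamma_k+\rho_k^2.
$$

Both numbers lie in $[\frac15,\frac12]$.

**Lemma 4.** *Let $\bar e,\xi:[0,1]\to\mathbb R^3$ be Lipschitz, vanish at $t=0$, and satisfy*

$$
\mathcal L\xi=\Lambda_k\mathcal L\bar e-\gamma_k\pi,\qquad\pi\in DV(\xi)+\partial R(\dot\xi),
$$

*where $V,R$ are the laws of the core. Then the evolution equation has a solution in the ball with uniform core strain $\xi$, boundary displacement $\bar e\cdot x$ and boundary traction $(\mathcal L\bar e+\rho_k^{5/2}\pi)\cdot\hat x$.*

*Proof.* We drop the index $k$. The function $|x|^\mu\hat x_i$ solves $\operatorname{div}(A\nabla y)=0$ in the shell when $2\mu(\mu+1)=\frac32$, that is, for $\mu=\frac12$ and $\mu=-\frac32$. Take $y=\xi\cdot x$ in the core, and in the shell take

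$$
y=\big(|x|^{-1/2}(\bar e-q)+|x|^{-5/2}q\big)\cdot x,\qquad q=-\tfrac14\rho^{5/2}\mathcal L^{-1}\pi.
$$

The hypothesis says exactly that $y$ is continuous at $|x|=\rho$. The radial stress in the shell is

$$
\mathcal L\big(|x|^{-1/2}(\bar e-q)-3|x|^{-5/2}q\big)\cdot\hat x.
$$

At $|x|=\rho$ it equals $(\mathcal L\xi+\pi)\cdot\hat x$, which is the radial stress in the core. At $|x|=1$ it has the asserted value. ∎

### 4.4 Stacks of layers

Using Vitali's theorem, cover the open unit cube, up to a null set, by disjoint balls contained in it. Extend this packing periodically. We consider three kinds of layer $\mathbb R^2\times[i,i+1)$, $i\in\mathbb Z$:

- a *plain* layer has $A=I$ and $V=R=0$;
- a *trigger* layer of sign $\pm$ has $A=I$, $V=\pm\frac12\xi_1\xi_3$ and $R=0$;
- in a layer *of type $k$*, every ball is of type $k$, and either all or none of the balls are mirrored. The remaining null set is plain.

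By (4.2), all phases satisfy (W1) and (W3) uniformly. When $\nu=1$, they also satisfy (ψ1), (ψ2) and (W2). The last of these holds because $\kappa_k\le5\Theta(X_k)$ and $|\xi|\ge X_k$ on the support of $V_k$. When $\nu=0$, the function $V_k$ is independent of $k$, and assertions 1 and 2 of Theorem 3 hold.

A *stack of depth $n$* is a periodic sequence of layers in which type $k$ has volume fraction $\theta_k$ for $k_0\le k\le n$, and no other type occurs. No layer of type $k_0$ is mirrored, while exactly half the layers of each other type are. If $\theta^\pm$ are the volume fractions of the trigger layers, we require one of two alternatives:

$$
\theta^+=\theta^-\quad(\textit{balanced}),\qquad\qquad\theta^+-\theta^-=\varsigma_n\theta_{n+1}\quad(\textit{primed}).
$$

From now on, $C$ and $c$ denote positive constants independent of the stack, and in particular of $n$. Constants $C_*$ may depend on the stack.

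We seek a solution on $\mathbb R^3$ with mean strain $\ell\mathbf e_1$. Give each layer a mean strain $\ell\mathbf e_1+\eta\mathbf e_3$, where $\eta(t)$ depends on the layer, and let $s(t)$ be the common normal stress. For the three kinds of layer, respectively, this requires

$$
\mathcal L\eta=s,\qquad\mathcal L\eta=s\mp\tfrac12\ell,\qquad\mathcal L\eta=s-\rho_k^{5/2}\pi_3^k.
$$

The average of $\eta$ must vanish. Put $b=\frac12(\theta^+-\theta^-)\ell$ and $c_k=\theta_k\rho_k^{5/2}=\theta_kX_k^{-10}$. With Lemma 4, we obtain the following system for the unmirrored cores:

$$
\begin{aligned}
\mathcal L\xi_1^k&=\Lambda_k\mathcal L\ell-\gamma_k\pi_1^k,&\qquad\pi^k&\in DV(\xi^k)+\partial R(\dot\xi^k),\\
\mathcal L\xi_2^k&=-\gamma_k\pi_2^k,&s&=b+\sum_{j=k_0}^nc_j\pi_3^j,\\
\mathcal L\xi_3^k&=\Lambda_ks-\gamma_k'\pi_3^k,&\xi^k(0)&=0.
\end{aligned}\tag{4.4}
$$

In the mirrored cores, $\xi_2^k$ and $\pi_2^k$ change sign. By (4.2),

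$$
|\pi^k|\le E_k/4,\qquad c_k|\pi^k|\le\theta_k,\qquad|\xi_1^k-\Lambda_k\ell|\le E_k/8.\tag{4.5}
$$

**Lemma 5.** *System (4.4) has a solution with $\xi^k$ and $\pi^k$ Lipschitz in time, such that*

$$
|\dot\xi^k|\le C\Lambda_k\quad(k_0\le k\le n),\qquad|\dot\pi_2^{k_0}|\le C.\tag{4.6}
$$

*For a balanced stack we may, and do, take $\xi^k=\Lambda_k\ell\mathbf e_1$ and $\pi^k=0$.*

*Proof.* The last assertion is immediate. In general, write (4.4) as $\mathcal L\xi+G\pi=F$, where $F^k=\Lambda_k(\mathcal L\ell\,\mathbf e_1+b\,\mathbf e_3)$. Use the inner product $\sum_k\theta_k\rho_k^3\,\xi^k\cdot\tilde\xi^k$. The operator $G$ is symmetric and, with $q_k=\rho_k^{5/2}\pi_3^k$,

$$
\langle G\pi,\pi\rangle=\sum_k\theta_k\rho_k^3\gamma_k|\pi^k|^2+\sum_k\theta_kq_k^2-\Big(\sum_k\theta_kq_k\Big)^2.
$$

Hence $\frac15\le G\le\frac12$, and the system becomes

$$
\nu G^{-1}\dot\xi+\partial R(\dot\xi)+G^{-1}\xi+DV(\xi)\ni G^{-1}F.
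$$

Suppose that $\nu=1$. Solving for $\dot\xi$ gives an ordinary differential equation with Lipschitz right-hand side. By (4.5), $|\mathcal L\xi^k|\le C\Lambda_k$, which implies the first bound in (4.6). The second equation of (4.4) determines $\dot\xi_2^{k_0}$, and hence $\pi_2^{k_0}$, as a fixed Lipschitz function of $\xi^{k_0}$. This gives the second bound.

Suppose that $\nu=0$. We have a finite-dimensional rate-independent system with smooth, uniformly convex energy and a stable initial state. Such a system has a Lipschitz solution, and its speed is at most the Lipschitz constant of the load divided by the convexity constant [13]. Since $\sum\theta_k\rho_k^3\Lambda_k^2\le1$, we obtain $\|\dot\xi\|+\|\dot\pi\|\le C$. Hence $|\dot s|+|\dot\pi_2^{k_0}|\le C$. Each core separately solves a system of the same kind, driven by $\Lambda_k(\ell\mathbf e_1+s\mathbf e_3)$. Therefore $|\dot\xi^k|\le C\Lambda_k$. ∎

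We now assemble the solutions of Lemma 4. In each ball, the displacement differs from that of the layer by a uniformly Lipschitz function vanishing on the sphere. The stress differs from the mean stress of the layer by a uniformly bounded, divergence-free field with zero normal trace. These corrections can thus be summed over the packing.

We obtain an exact solution $(\tilde y,\tilde\sigma)$ on $\mathbb R^3$. The functions $\tilde y-\ell x_1$ and $\tilde\sigma$ are periodic, and are Lipschitz in time with values in $W^{1,\infty}$ and $L^\infty$ respectively. Mirrored and unmirrored layers cancel in the second component of the mean stress, which is therefore

$$
\bar\sigma_2(t)=c_{k_0}\pi_2^{k_0}(t).\tag{4.7}
$$

## 5 The cascade

In this section the stack is primed and has depth $n$. We show that its imbalance, however small, produces a stress of fixed size.

### 5.1 A single core

For the core of type $k$, put $w^k=(w_2^k,w_3^k)=(\xi_2^k,\varsigma_k\xi_3^k)$ and $f_k=\varsigma_k\Lambda_ks$. We drop the index when no confusion can arise. While $|w|\le E/2$, the last two equations of (4.4) read

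$$
\mathcal Lw_2=-\gamma\big(\kappa a_2g'(z)+\zeta_2\big),\qquad\mathcal Lw_3=f-\gamma'\big({-\kappa}a_3g'(z)+\zeta_3\big),\tag{5.1}
$$

where $z=a_2w_2-a_3w_3$. The frictional stresses satisfy $\zeta_2\in[-1,0]$ and $\zeta_3\in[-1,\beta]$. Each $\zeta_i$ takes its lower extreme value if $\dot w_i<0$, and its upper extreme value if $\dot w_i>0$.

A core is *idle* when $\xi_1\notin[E,4E]$. In that case (5.1) holds with $a_2=a_3=0$, whatever the size of $w$. By (4.5) and the choice of $\ell$,

$$
\text{cores }j<k\text{ are idle on }[0,t_k],\qquad\text{cores }j\ge k\text{ are idle on }[t_k,1].\tag{5.2}
$$

**Lemma 6.** *(a) Suppose that a core is idle on $[0,t]$ and that $|f|\le F$ there. Then $w_2=\zeta_2=0$ and $|\zeta_3|\le10F$ on $[0,t]$. If $10F<\beta$, then also $w_3=0$.*

*(b) Suppose that $|f|\le\frac1{20}$ on $[0,t]$. Then, on this interval, $|w|\le2$ and $g'(z)=z$. The functions $\min\{w_i,r\}$, $i=2,3$, are nonnegative and nondecreasing. At almost every time at which the core is idle,*

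$$
\mathcal Lw_i\ge\min\{w_i,r\}.\tag{5.3}
$$

*Proof.* (a) We have $\nu\dot w_3+\gamma'\zeta_3=f-w_3$ and $\zeta_3\dot w_3\ge0$. Thus $\dot w_3>0$ implies $w_3\le f$, and $\dot w_3<0$ implies $w_3\ge f$. Hence $|w_3|\le F$, and $\gamma'|\zeta_3|\le|f-w_3|\le2F$. If $10F<\beta$, then $\zeta_3$ never takes an extreme value, so $\dot w_3=0$. The same argument with $f=0$ applies to $w_2$.

(b) Let $Z^2=w_2^2/\gamma+w_3^2/\gamma'$, so that $|w|\le Z$. Since $zg'(z)\ge0$, (5.1) gives

$$
\frac\nu2\frac{\mathrm d}{\mathrm dt}Z^2+Z^2\le\Big(\frac14+\sqrt2\Big)|w|\le2Z.
$$

By continuity, $Z\le2$ throughout. Thus (5.1) remains valid and $|z|\le32$.

Suppose that $w_2,w_3\ge-r$, and that $w_i\le r$ for some $i$. The elastic term in the $i$th bracket of (5.1) is then at most $128\kappa r=\frac12$. If $\dot w_i<0$, we would have

$$
w_i\ge\mathcal Lw_i\ge\tfrac15\big(1-\tfrac12\big)-\tfrac1{20}>r,
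$$

which is impossible. Hence $\min\{w_i,r\}$ is nondecreasing as long as $w_2,w_3\ge-r$. Since $w(0)=0$, this holds on all of $[0,t]$.

Finally, (5.3) is clear if $\dot w_i\ge0$. If $\dot w_i<0$ and the core is idle, then $\mathcal Lw_i\ge\frac15-\frac1{20}>r$. ∎

### 5.2 Transmission between cores

**Lemma 7.** *For $k_0\le k\le n$, we have $w_2^k(t_k)\ge r_k$ and $w_3^k(t_k)\ge r_k$. Moreover,*

$$
\bar\sigma_2=0\ \text{ on }[0,t_{k_0+1}],\qquad\bar\sigma_2\le-c_{k_0}r_{k_0}\ \text{ on }[\tfrac12,1].\tag{5.4}
$$

*Proof.* *Step 1. An upper bound on the normal stress.* Fix $k\le n$ and let $S=\sup_{[0,t_k]}|s|$. Use (4.5) for $j\ge k$, and use (5.2) with Lemma 6(a) for $j<k$. This gives

$$
S\le\theta_{n+1}+\sum_{j\ge k}\theta_j+10S\sum_{j<k}c_j\Lambda_j.
$$

Since $c_j\Lambda_j=\theta_j\rho_j^2$, it follows that $S\le4\theta_k$. There are two consequences on $[0,t_k]$.

- If $j\le k+1$, then $|f_j|\le4X_{k+1}^2/X_{k+2}\le\frac1{20}$. Thus Lemma 6(b) applies to core $j$.
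- If $j\le k-2$, then $10|f_j|\le40\Lambda_j\theta_{j+2}<\beta_j$. Thus $w^j=0$.

In addition, $|s|\le4\theta_{k_0}$ on $[0,1]$, so Lemma 6(b) applies to core $k_0$ on the whole time interval.

*Step 2. A lower bound on the signal.* We argue by downward induction on $k$, starting from $k=n$, and we work during stage $k$. Let

$$
\mathcal J=\{j:\ k_0\le j\le\min\{k+1,n\},\ j\ne k\}.
$$

For $j\in\mathcal J$, insert $\gamma_j'\pi_3^j=\Lambda_js-\varsigma_j\mathcal Lw_3^j$ in the formula for $s$. The signs $\varsigma_j$ alternate, and $w^j=0$ for $j\le k-2$. We therefore obtain

$$
Q\,\varsigma_ks=c_k\varsigma_k\pi_3^k+\sum_{j\in\mathcal J,\ |j-k|=1}\frac{c_j}{\gamma_j'}\mathcal Lw_3^j+\varsigma_k\Big(b+\sum_{j=k+2}^nc_j\pi_3^j\Big),\tag{5.5}
$$

where $Q=1-\sum_{j\in\mathcal J}c_j\Lambda_j/\gamma_j'\in[\frac12,1]$. The cores $k\pm1$ are idle, so each term of the middle sum is nonnegative by (5.3).

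If $k<n$, the induction hypothesis and Lemma 6(b) show that the term $j=k+1$ is at least

$$
c_{k+1}r_{k+1}\ge\theta_{k+1}X_{k+1}^{-11}\ge3\theta_{k+1}^2.
$$

The final bracket in (5.5) then has modulus at most $3\theta_{k+2}\le\theta_{k+1}^2$. If $k=n$, that bracket contributes instead

$$
\varsigma_nb=\tfrac12\theta_{n+1}\ell\ge\tfrac52\theta_{n+1}\lambda_{n+1}\ge2\theta_{n+1}^2.
$$

In both cases, $Q\varsigma_ks\ge c_k\varsigma_k\pi_3^k+2\beta_k$. Substituting in (5.1), we find that, throughout stage $k$,

$$
\mathcal Lw_2\ge-\gamma\kappa a_2z,\qquad\mathcal Lw_3\ge\beta+\gamma''\kappa a_3z.\tag{5.6}
$$

Here all quantities carry the index $k$, and

$$
\gamma''=\gamma_k'-\Lambda_kc_k/Q=\gamma_k+\rho_k^2(1-\theta_k/Q)\in[\tfrac15,\tfrac12].
$$

*Step 3. Amplification.* By (4.5), the coefficients $a_2,a_3$ are constant during each rest of stage $k$. Thus (5.6) gives

$$
\begin{aligned}
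\nu\dot w_3+(1+\gamma''\kappa)w_3&\ge8\gamma''\kappa w_2+\beta&&\text{while }\ell=3\lambda_k,\\
\nu\dot w_2+(1+\gamma\kappa)w_2&\ge8\gamma\kappa w_3&&\text{while }\ell=2\lambda_k.
\end{aligned}
$$

Both $\gamma\kappa$ and $\gamma''\kappa$ are at least $1$, and at least $1/h_k$ when $\nu=1$. Also $w_2,w_3\ge0$. At the end of the first rest, we therefore have

$$
w_3\ge\frac{\beta}{2(1+\gamma''\kappa)}\ge\theta_{k+1}^3.
$$

Consider a later rest, and suppose that the component on the right-hand side is initially at least $q$, where $q\le r_k$. By Lemma 6(b), it remains so. At the end of the rest, the other component is then at least $4q(1-\mathrm e^{-1})\ge2q$.

Since $2^{N_k}\theta_{k+1}^3=1$, one component reaches $r_k$ within $N_k$ further rests, and the other does so during the following rest. By Lemma 6(b), neither falls below $r_k$ before time $t_k$. This closes the induction.

*Step 4. The macroscopic stress.* By (4.4) and (4.7), $\bar\sigma_2=-(c_{k_0}/\gamma_{k_0})\mathcal Lw_2^{k_0}$. In view of (5.2), the first part of (5.4) follows from Lemma 6(a), and the second follows from Lemma 6(b). ∎

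## 6 Failure of homogenization

### 6.1 Stacks in a bounded body

Consider (1.1) in a translate of a stack, rescaled by $\varepsilon$, with the boundary conditions of Theorems 2 and 3. Writing $e=\nabla y$, the stress is

$$
\sigma=(\nu A+\delta I)\dot e+\zeta+DW(e),\qquad\zeta\in\partial R(\dot e).\tag{6.1}
$$

We assume that $0\le\delta\le\varepsilon\le1$, with $\delta=0$ when $\nu=1$. Put $u=y-\bar y$. Since $R$ does not depend on $\xi_1$, we have $\zeta_1=0$. Testing with $\dot u$ gives $\int\sigma\cdot\dot e=\dot\ell\int\sigma_1$, and hence

$$
\|u\|_{L^\infty H^1}+\sqrt{\nu+\delta}\,\|\dot e\|_{L^2L^2}+\|\sigma\|_{L^2L^2}\le C.\tag{6.2}
$$

**Lemma 8.** *(a) For a balanced stack, every solution satisfies $\|u\|_{\mathcal C}\le C_*\varepsilon^{1/4}$.*

*(b) There is $c>0$, independent of the depth, such that for a primed stack every solution with $\varepsilon\le1/C_*$ satisfies $\|u\|_{\mathcal C}\ge c$. If the translate and the solution are random, then also $\|\mathbb Eu\|_{\mathcal C}\ge c$.*

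*Proof.* We keep the notation $(\tilde y,\tilde\sigma)$ for the translated and rescaled solution of Section 4.4. Put $\tilde e=\nabla\tilde y$ and $\phi=\tilde y-\bar y$.

*Step 1. Boundary layers.* The functions $\phi$ and $\dot\phi$ are bounded by $C_*\varepsilon$, and their gradients by $C_*$. Since $\sigma-\tilde\sigma$ is divergence-free, a cut-off at distance $\varepsilon$ from $\partial\mathcal D$ gives

$$
\Big|\int_{\mathcal D}(\sigma-\tilde\sigma)\cdot\nabla\dot\phi\Big|\le C_*\sqrt\varepsilon\,\|\sigma-\tilde\sigma\|_{L^2}.\tag{6.3}
$$

Before rescaling, the difference between $\tilde\sigma$ and its mean is the curl of a periodic $H^1$ field. Apply the same cut-off to that field. For $v\in H^1_{\Gamma_{\rm D}}$ we have $\int\partial_1v=\int\partial_3v=0$, so

$$
\Big|\int_{\mathcal D}\tilde\sigma\cdot\nabla v-\bar\sigma_2\int_{\mathcal D}\partial_2v\Big|\le C_*\sqrt\varepsilon\,\|\nabla v\|_{L^2}.\tag{6.4}
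$$

The same estimate holds with $\tilde\sigma$ and $\bar\sigma_2$ replaced by their time derivatives.

*Step 2. Relative energy.* Following the method of Dafermos [2], define

$$
H(t)=\int_{\mathcal D}W(e)-W(\tilde e)-DW(\tilde e)\cdot(e-\tilde e)\ \ge\ \tfrac14\|e-\tilde e\|_{L^2}^2.
$$

With $J=DW(e)-DW(\tilde e)-D^2W(\tilde e)(e-\tilde e)$, we have

$$
\dot H=\int_{\mathcal D}\big(DW(e)-DW(\tilde e)\big)\cdot(\dot e-\dot{\tilde e})+\int_{\mathcal D}J\cdot\dot{\tilde e}.
$$

By monotonicity of the dissipative stress, the first integral is at most

$$
\int_{\mathcal D}(\sigma-\tilde\sigma)\cdot(\nabla\dot u-\nabla\dot\phi)+\frac\delta4\|\dot{\tilde e}\|_{L^2}^2.
$$

Here $\int\sigma\cdot\nabla\dot u=0$. Integrate the term $\int\tilde\sigma\cdot\nabla\dot u$ by parts in time, and use (6.2)–(6.4). With $U(t)=\int_{\mathcal D}\partial_2u$, we obtain

$$
H(t)\le\int_0^t\!\!\int_{\mathcal D}J\cdot\dot{\tilde e}\;-\;\bar\sigma_2(t)U(t)+\int_0^t\dot{\bar\sigma}_2U+C_*\sqrt\varepsilon.\tag{6.5}
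$$

A stack contains finitely many types, so $|J\cdot\dot{\tilde e}|\le C_*|e-\tilde e|^2$. For a balanced stack $\bar\sigma_2=0$, and Grönwall's inequality gives $H\le C_*\sqrt\varepsilon$. Since $|\phi|\le C_*\varepsilon$, Poincaré's inequality proves (a).

*Step 3. Stability independent of the depth.* Let the stack be primed, and put $t_*=t_{k_0+1}$. By (5.4), the preceding argument still gives $H\le C_*\sqrt\varepsilon$ on $[0,t_*]$. We claim that

$$
|J\cdot\dot{\tilde e}|\le C|e-\tilde e|^2\quad\text{on }[t_*,1],\tag{6.6}
$$

with $C$ independent of $n$. Outside the cores $J=0$, and in cores of type $k_0$ the claim follows from (4.6).

In a core of type $j>k_0$, (4.5) and the inequality $\ell\ge5\lambda_{k_0+1}$ show that $\tilde e$ is at distance at least $\frac12\lambda_{k_0+1}\Lambda_j$ from the support of $V$. Thus $J=DV(e)$, and $J$ vanishes unless $|e-\tilde e|\ge c\Lambda_j$. In that case

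$$
|J\cdot\dot{\tilde e}|\le CE_j\Lambda_j\le C\Lambda_j^2\le C|e-\tilde e|^2.
$$

This proves (6.6).

We now treat the random case, which includes the deterministic one. The function $\bar\sigma_2$ does not depend on the translate, and $|\bar\sigma_2|+|\dot{\bar\sigma}_2|\le C$ by (4.6). Taking expectations in (6.5), and applying Grönwall's inequality on $[t_*,1]$, gives

$$
\sup_t\mathbb EH(t)\le C\sup_t|\mathbb EU(t)|+C_*\sqrt\varepsilon.\tag{6.7}
$$

*Step 4. The free faces.* Fix $\varphi\in C_c^\infty(\mathbb R^3)$ which vanishes near $\Gamma_{\rm D}$ and satisfies $\int_{\mathcal D}\partial_2\varphi=1$. On each ball $B(x_0,a)$ of the rescaled packing, define

$$
\Phi(x)=x_0+\big(2|x-x_0|-a\big)_+\frac{x-x_0}{|x-x_0|},
$$

and let $\Phi(x)=x$ elsewhere. This map is $2$-Lipschitz, moves points by at most $\varepsilon$, and is constant on each core. For small $\varepsilon$, the function $v=\varphi\circ\Phi$ belongs to $H^1_{\Gamma_{\rm D}}$ and satisfies $\int_{\mathcal D}\partial_2v=1+O(\varepsilon)$.

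Since $\sigma$ is equilibrated, (5.4) and (6.4) imply

$$
\int_{1/2}^1\!\int_{\mathcal D}(\sigma-\tilde\sigma)\cdot\nabla v\ge\tfrac12c_{k_0}r_{k_0}-C_*\sqrt\varepsilon.
$$

Wherever $\nabla v\ne0$ the material is linear, so that

$$
\sigma-\tilde\sigma=\nu A(\dot e-\dot{\tilde e})+\delta\dot e+D^2W\,(e-\tilde e).
$$

Integrating the time derivatives, we bound the double integral above by

$$
C\Big(\sqrt{H(1/2)}+\sqrt{H(1)}+\int_{1/2}^1\sqrt H\Big)+C\delta.
$$

Hence $\sup_t\mathbb EH\ge c$ for $\varepsilon\le1/C_*$, and (6.7) yields $\sup_t|\mathbb EU|\ge c$. Finally, $U$ is a boundary integral of $u$. The trace inequality therefore gives

$$
|\mathbb EU|^2\le C\|\mathbb Eu\|_{L^2}\|\mathbb Eu\|_{H^1}.
$$

Together with (6.2), this proves (b). ∎

### 6.2 Construction of the random medium

We define periodic sequences of layers $\mathcal M_0,\mathcal M_1,\dots$, starting from plain layers only. For $n=k_0,k_0+1,\dots$, we perform two steps.

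1. Replace plain layers by a fraction $\theta_n$ of layers of type $n$, mirrored as required, and a fraction $\theta_{n+1}$ of trigger layers of sign $\varsigma_n$. The result is a primed stack of depth $n$.
2. Replace further plain layers by a fraction $\theta_{n+1}$ of trigger layers of sign $-\varsigma_n$. The result is a balanced stack of depth $n$.

Let $v_j$ be the volume fraction altered in passing from $\mathcal M_{j-1}$ to $\mathcal M_j$. These numbers are rational, and they satisfy $\sum v_j\le\frac12$ and $\sum jv_j<\infty$.

We choose the periods $L_j$ and scales $\epsilon_j$ recursively, with $L_0=\epsilon_0=1$. Take a multiple $L_j\ge2^j/\epsilon_{j-1}$ of $L_{j-1}$ such that all the required numbers of layers are integers and $2v_jL_j$ is a multiple of $L_{j-1}$. Make the replacements in $[0,2v_jL_j)+L_j\mathbb Z$. This is possible because at least half the layers of $\mathcal M_{j-1}$ are plain.

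Then choose $\epsilon_j\le\epsilon_{j-1}/2$ so small that, at $\varepsilon=\epsilon_j$, Lemma 8 gives

$$
\|u\|_{\mathcal C}\le1/j\ \text{ if }\mathcal M_j\text{ is balanced},\qquad\|u\|_{\mathcal C},\ \|\mathbb Eu\|_{\mathcal C}\ge c\ \text{ if }\mathcal M_j\text{ is primed}.\tag{6.8}
$$

Let

$$
\Omega=(\mathbb R/\mathbb Z)^2\times\varprojlim_j\ \mathbb R/L_j\mathbb Z.
$$

This is a compact metrizable group, and we equip it with its Haar measure. The group $\mathbb R^3$ acts by translation. Its image is dense in $\Omega$, so the action is ergodic.

Each $\mathcal M_j$ defines constitutive laws on $\Omega$. Every layer is altered at most once, so these laws are eventually constant at each $\omega$. Their limit is our medium. By Section 4.4, it satisfies the structural hypotheses of Theorem 2 if $\nu=1$, and those of Theorem 3 if $\nu=0$.

Let $\mathcal G_j$ be the event that no layer meeting $\mathcal D/\epsilon_j$ is altered after step $j$. Then

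$$
\mathbb P(\mathcal G_j^c)\le\sum_{i>j}\Big(2v_i+\frac1{\epsilon_jL_i}\Big)\le\sum_{i>j}\big(2v_i+2^{-i}\big).\tag{6.9}
$$

The right-hand side is summable in $j$.

### 6.3 Existence of solutions for fixed $\varepsilon$

For fixed $\varepsilon$ and $\omega$, the body meets finitely many layers, so $DW$ is globally Lipschitz. If $\nu+\delta>0$, existence and uniqueness follow from the Cauchy–Lipschitz theorem, as in Section 3.2.

In the rate-independent case no compactness of the strain is available beforehand. We propagate it from the initial time, in the spirit of the defect measure arguments in [11].

**Lemma 9.** *Problem (1.1) has a solution when $\nu=\delta=0$.*

*Proof.* Let $y_\delta=\bar y+u_\delta$ be the solution for $0<\delta\le1$. Its velocity is Lipschitz in time and vanishes initially. We omit the index $\delta$ until we pass to the limit.

*Step 1. Bounds.* By $1$-homogeneity of $R$, we have $(\zeta(t)-\zeta(t-h))\cdot\nabla\dot u(t)\ge0$. Subtract the equations at times $t$ and $t-h$, test with $\dot u(t)/h$, and let $h\downarrow0$. This gives

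$$
\int_{\mathcal D}\big(\delta\ddot e+D^2W(e)\dot e\big)\cdot\nabla\dot u\le0.
$$

By (W3) and the boundedness of $D^2W$,

$$
\delta\frac{\mathrm d}{\mathrm dt}\|\nabla\dot u\|_{L^2}^2+\|\nabla\dot u\|_{L^2}^2\le C\|\nabla\dot u\|_{L^2}.
$$

Hence $\dot e$ and $\sigma$ are bounded in $L^\infty L^2$.

The stress is the sum of a uniformly elliptic linear function of $e$, a bounded field, and $\delta\dot e$. By linearity and (3.2), $e(t)$ is the sum of a term bounded in $L^{2+2\alpha}$ and a term which is $O(\delta)$ in $L^2$. Thus $|e(t)|^2$ is equi-integrable along any sequence $\delta\to0$.

Using equicontinuity in time, choose a sequence such that, for every $t$,

$$
e_\delta(t)\rightharpoonup e(t),\quad DW(e_\delta(t))\rightharpoonup S(t)\quad\text{in }L^2,\qquad W(e_\delta(t))\rightharpoonup\overline W(t)\quad\text{in }L^1.
$$

We may also assume that $\zeta_\delta\overset{*}{\rightharpoonup}\zeta$. Then $\zeta\in\partial R(0)$, and $\sigma=S+\zeta$ is equilibrated. Since $W$ is uniformly convex with bounded third derivatives, Taylor expansion around $e$ gives

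$$
|S-DW(e)|\le Cq,\qquad q:=\overline W-W(e)\ge0.\tag{6.10}
$$

*Step 2. Convergence of the power.* For $|t-t'|\le h$, let

$$
\Pi=(\sigma_\delta(t)-\sigma_\delta(t'))\cdot(\dot e_\delta(t)-\dot e_\delta(t')).
$$

The dissipative stress contributes a pointwise nonnegative term to $\Pi$, and the elastic stress contributes a term which is $O(h)$ in $L^1(\mathcal D)$. By equilibrium, $|\int_{\mathcal D}\Pi|\le C|\dot\ell(t)-\dot\ell(t')|\le Ch$. Hence $\|\Pi\|_{L^1(\mathcal D)}\le Ch$.

Fix $t$ and $\varphi\in C_c^\infty(\mathcal D)$. In the integral $\int_0^t\!\int\varphi\,\sigma_\delta\cdot\dot e_\delta$, replace both fields by their time averages on a partition of mesh $h$. By the bound on $\Pi$, the error is $O(h)$, uniformly in $\delta$. For a fixed partition the div–curl lemma applies. Letting $\delta\to0$ and then $h\to0$, we find that the integral converges to $\int_0^t\!\int\varphi\,\sigma\cdot\dot e$.

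*Step 3. Vanishing of the defect.* Pointwise, $\partial_tW(e_\delta)+R(\dot e_\delta)\le\sigma_\delta\cdot\dot e_\delta$. Integrate in time and against $\varphi\ge0$, pass to the limit, and subtract $W(e(t))=\int_0^tDW(e)\cdot\dot e$. For every $t$ and almost every $x$, we obtain

$$
q(t)+\int_0^t\big(R(\dot e)-\zeta\cdot\dot e\big)\le Y(t):=\int_0^t|S-DW(e)|\,|\dot e|.
$$

Both terms on the left are nonnegative. By (6.10), for almost every $x$ we have $\dot Y\le C|\dot e|Y$, with $\dot e(\cdot,x)\in L^1(0,1)$. Hence $Y=0$. Therefore $S=DW(e)$ and $\zeta\cdot\dot e=R(\dot e)$, and the latter means that $\zeta\in\partial R(\dot e)$. ∎

### 6.4 Conclusion of the proofs of Theorems 2 and 3

The structural assertions were checked in Section 4.4, and the assertions on existence and uniqueness in Section 6.3. Let $(\varepsilon_n)$ and $(\varepsilon_n')$ list the scales $\epsilon_j$ for which $\mathcal M_j$ is balanced and primed, respectively.

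By (6.9) and the Borel–Cantelli lemma, $\mathcal G_j$ almost surely holds for all large $j$. On $\mathcal G_j$, the medium in $\mathcal D/\epsilon_j$ is a translate of $\mathcal M_j$. Thus (6.8) gives (2.3) for every admissible choice of solutions. This completes the proof of Theorem 3.

For Theorem 2, apply (6.8) under the conditional law given $\mathcal G_j$. The bound (6.2) uses only the uniform structural hypotheses, so it also holds on $\mathcal G_j^c$. That event therefore contributes $o(1)$ to $\mathbb Ey^\varepsilon$, and (2.3) holds for the expectations.

Finally, $\mathbb Ey^\varepsilon$ is bounded in $H^1(0,1;H^1(\mathcal D))$, which embeds compactly in $C([0,1];L^2(\mathcal D))$. It has two distinct cluster points, so it does not converge weakly. In particular, $y^\varepsilon$ has no two-scale limit in the mean. ∎
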